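\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Ns}{N_0^s}
\newcommand{\Nd}{N^d}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\re}{Re}

\title[A short proof for zeta zeros in short intervals]{A short proof of Wang's bounds for simple critical zeros and distinct zeros in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Wang recently gave explicit lower bounds for the proportions of simple critical zeros and of distinct zeros of the Riemann zeta function with ordinates in $(T,T+T^\theta]$. We derive both bounds, with an error term, from textbook facts alone. No asymptotic pair correlation formula is needed. Its place is taken by a one-sided mean square bound, which follows from the contour integral behind the Riemann--von Mangoldt formula and one application of Plancherel's theorem.
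\end{abstract}
\maketitle

\section{Introduction}

The non-trivial zeros of the Riemann zeta function $\zeta(s)$ are expected to be simple and to have real part $1/2$. In 1942, Selberg \cite{Selberg} placed a positive proportion of them on the critical line, and the mollifier method later gave one third (Levinson \cite{Levinson}, 1974) and two fifths (Conrey \cite{Conrey}, 1989).

A second line of work began in 1973, when Montgomery \cite{Montgomery} deduced from the Riemann hypothesis, through pair correlation, that two thirds of the zeros are simple. With Taylor \cite{MT} he improved this to $0.6725\ldots$. Unconditional pair correlation formulas were found by Murty and Zaharescu \cite{MZ}, by Aryan \cite{Aryan}, and by Baluyot, Goldston, Suriajaya and Turnage-Butterbaugh \cite{BGSTB}. In 2026, Alp\"oge and Furman \cite{AF}, with an argument found by Claude, showed unconditionally that the Montgomery--Taylor proportion of the zeros are simple and critical. Other proofs are due to Lamzouri \cite{Lamzouri} and Ye \cite{Ye}. The constant has since been increased by additional arguments (see, for instance, \cite{Wang2,Knausgard}), which we do not pursue. This article concerns the short-interval theorems of Wang \cite{Wang}.

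Let $N(T,H)$ count the non-trivial zeros $\rho=\beta+i\gamma$ with $T<\gamma\le T+H$ according to multiplicity. Among these, let $\Ns(T,H)$ count the simple zeros with $\beta=1/2$, and let $\Nd(T,H)$ count the distinct zeros. The Riemann--von Mangoldt formula \cite[Corollary~14.3]{MV} gives
\begin{equation}\label{eq:rvm}
 N(T,H)=\frac{H\log T}{2\pi}+O(H+\log T)\qquad(1\le H\le T).
\end{equation}
For $H=T^\theta$, a positive proportion of critical zeros was obtained by Selberg \cite{Selberg} when $\theta>1/2$ and by Karatsuba \cite{Karatsuba} when $\theta>27/82$. For simple critical zeros, Steuding \cite{Steuding} reached $\theta\ge0.552$. Put
\[
 C_\theta=\frac\theta2+\frac1{\sqrt2}\cot\!\left(\frac\theta{\sqrt2}\right),
 \qquad c(\theta)=2-C_\theta\qquad(0<\theta\le1).
\]
As $C_\theta'=-\frac12\cot^2(\theta/\sqrt2)$, the function $C_\theta$ decreases to $C_1=1.3274\ldots$. It takes the value $2$ at $\theta_0=0.5501\ldots$. Our first result is \cite[Theorem~1.1]{Wang}, with an error term that the proof supplies at no extra cost.

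\begin{theorem}\label{thm:main}
Fix $0<\theta\le1$. As $T\to\infty$,
\[
 \frac{\Ns(T,T^\theta)}{N(T,T^\theta)}\ge c(\theta)+O\!\left(\frac{\log\log T}{\log T}\right).
\]
In particular, if $\theta>\theta_0$, the lower limit of this ratio is at least $c(\theta)>0$.
\end{theorem}

For example, the proportion exceeds $27.9\%$ when $\theta=2/3$, and $\theta=1$ gives the constant $0.6725\ldots$ of \cite{AF}. A change of weights in the proof yields \cite[Theorem~1.2]{Wang} as well.

\begin{theorem}\label{thm:distinct}
Fix $0<\theta\le1$ and let $q=\lfloor C_\theta\rfloor$. As $T\to\infty$,
\[
 \frac{\Nd(T,T^\theta)}{N(T,T^\theta)}\ge\frac{2q+1-C_\theta}{q(q+1)}
 +O\!\left(\frac{\log\log T}{\log T}\right),
\]
and the main term is positive.
\end{theorem}

Wang's proof rests on an asymptotic pair correlation formula. He localizes Montgomery's weighted explicit formula to a short interval, evaluates its mean square by the Montgomery--Vaughan theorem and the prime number theorem, removes the weight, and approximates the extremal function by smooth ones. The argument closest to ours is Ye's, which treats $H=T$. Following \cite{MZ}, it avoids the weight by writing $\sum x^\rho$ as a contour integral, a method that goes back to Landau \cite{Landau} and Gonek \cite{Gonek}. It then obtains the asymptotic formula by analysing the peak of this sum at $x=1$, isolating a further peak near each prime power, and integrating a Lipschitz test function over each peak.

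Our simplification comes from observing that the test function is decreasing in $|\alpha|$, where $x=T^\alpha$. Hence it suffices to bound from above the mean square of $\sum x^{\rho-1/2}$ over each range $1/X\le x\le X$. We subtract from $\zeta'/\zeta$ the terms of its Dirichlet series up to $2X$ and move them to the critical line. On the whole range the sum then becomes, up to a small error, the Fourier transform of a single function, and Plancherel's theorem gives the bound. There are no peaks to analyse, no weight to remove and no smoothing. The counting inequality is Lamzouri's, and we prove it by one application of the Cauchy--Schwarz inequality.

Section~\ref{sec:mean} contains the counting inequality and the mean square bound. We combine them in Section~\ref{sec:main} to prove Theorem~\ref{thm:main}, and we treat distinct zeros in Section~\ref{sec:distinct}.

\subsection*{Notation}
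We fix $0<\theta\le1$, take $T$ large, and set
\[
 H=T^\theta,\qquad L=\log T,\qquad \lambda=\theta-\frac{5\log L}{L},
 \qquad\text{so that}\quad T^\lambda=\frac H{L^5}.
\]
Implied constants depend only on $\theta$. We write $s=\sigma+it$ and $\rho=1/2+\delta+i\gamma$, where $|\delta|\le1/2$. Zeros are repeated according to multiplicity. By \cite[Lemma~12.2]{MV}, there are $T_1\in[T,T+1]$ and $T_2\in[T+H,T+H+1]$, not ordinates of zeros, such that
\begin{equation}\label{eq:heights}
 \frac{\zeta'}{\zeta}(\sigma+iT_j)\ll L^2\qquad(-1\le\sigma\le2,\ j=1,2).
\end{equation}
Let $I=(T_1,T_2]$, and let $N$, $\Ns$, $\Nd$ denote the three counts for $\gamma\in I$. By \eqref{eq:rvm}, they differ by $O(L)$ from the counts for $(T,T+H]$, so it is enough to prove the theorems for $\Ns/N$ and $\Nd/N$. Also,
\begin{equation}\label{eq:N}
 N=\frac{HL}{2\pi}\bigl(1+O(1/L)\bigr).
\end{equation}
Besides \eqref{eq:rvm} and \eqref{eq:heights}, we use the functional equation, Stirling's formula for $\Gamma'/\Gamma$, and Mertens' estimate $\sum_{n\le y}\Lambda(n)/n=\log y+O(1)$ \cite[Theorem~2.7]{MV}.

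\section{A mean square bound in short intervals}\label{sec:mean}

For real $\alpha$, and for a compactly supported $f\ge0$ with $\int_\R f=1$, put
\[
 Z(\alpha)=\sum_{\gamma\in I}T^{\alpha(\rho-1/2)},\qquad
 S(f)=\iint_{\R^2}|Z(u-v)|^2f(u)f(v)\,du\,dv.
\]
We begin with Lamzouri's inequality \cite[Proposition~2.1]{Lamzouri} in this notation. The functions $g_\rho,h_\rho$ and the basis below come from his proof. The kernel $B$ is that of the operator which Wang used for distinct zeros in \cite[Section~5]{Wang}.

\begin{proposition}\label{prop:count}
We have $\Ns\ge2N-S(f)$.
\end{proposition}

\begin{proof}
Inner products and norms refer to the measure $f(u)\,du$ on $\R$, or to $f(u)f(v)\,du\,dv$ on $\R^2$. Let
\[
 g_\rho(u)=T^{i\gamma u}\cosh(\delta Lu),\qquad
 h_\rho(u)=T^{i\gamma u}\sinh(\delta Lu),
\]
so that $\|g_\rho\|^2-\|h_\rho\|^2=1$. The zeros are symmetric under $\delta\mapsto-\delta$, and hence $Z=\sum_{\gamma\in I}g_\rho$. By the addition formula for $\cosh$,
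\[
 A(u,v):=Z(u-v)=\sum_{\gamma\in I}
 \Bigl(g_\rho(u)\overline{g_\rho(v)}-h_\rho(u)\overline{h_\rho(v)}\Bigr).
\]

Call a zero \emph{light} if it is simple and critical, and \emph{heavy} otherwise. Take an orthonormal basis $e_1,\dots,e_r$ for the span of the $g_\rho$ with $\rho$ heavy, and extend it to an orthonormal basis $e_1,\dots,e_d$ for the span of all the $g_\rho$. Then $d-r\le\Ns$. A heavy zero is either repeated or shares its function $g_\rho$ with the different zero $1-\bar\rho$, so $2r\le N-\Ns$. Put $b_j=2$ for $j\le r$ and $b_j=1$ for $j>r$, and let
\[
 B(u,v)=\sum_{j=1}^d b_j\,e_j(u)\overline{e_j(v)}.
\]
Then $\|B\|^2=\sum_j b_j^2=4r+(d-r)\le2N-\Ns$, and
\begin{equation}\label{eq:AB}
 \langle A,B\rangle=\sum_{\gamma\in I}\ \sum_{j=1}^d b_j
 \Bigl(|\langle g_\rho,e_j\rangle|^2-|\langle h_\rho,e_j\rangle|^2\Bigr).
\end{equation}
If $\rho$ is light, then $h_\rho=0$ and the inner sum is at least $\|g_\rho\|^2=1$. If $\rho$ is heavy, then $g_\rho$ lies in the span of $e_1,\dots,e_r$, and Bessel's inequality for $h_\rho$ shows that the inner sum is at least $2\|g_\rho\|^2-2\|h_\rho\|^2=2$. Therefore
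\[
 2N-\Ns\le\langle A,B\rangle\le\|A\|\,\|B\|\le\sqrt{S(f)}\,\sqrt{2N-\Ns},
\]
which gives $2N-\Ns\le S(f)$.
\end{proof}

The following bound is all that we need in order to estimate $S(f)$.

\begin{theorem}\label{thm:mean}
Uniformly for $0\le a\le\lambda$,
\[
 \int_{-a}^a|Z(\alpha)|^2\,d\alpha\le(1+a^2)\bigl(1+O(1/L)\bigr)N.
\]
\end{theorem}

We first replace the zeros by a density on $I$. A density of this kind also arises from Weil's explicit formula, as in \cite{AF}. Here it comes from folding the contour about the critical line, as in the usual proof of the Riemann--von Mangoldt formula.

\begin{lemma}\label{lem:density}
Let $1\le X\le T$ and $P(s)=\sum_{n\le2X}\Lambda(n)n^{-s}$. There is a continuous real function
\begin{equation}\label{eq:nu}
 \nu(t)=L-2\re P(\tfrac12+it)+O(1)\qquad(t\in I),
\end{equation}
independent of $x$, such that for all $1/X\le x\le X$,
\begin{equation}\label{eq:density}
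 \sum_{\gamma\in I}x^{\rho-1/2}=\frac1{2\pi}\int_I\nu(t)x^{it}\,dt+O(\sqrt X\,L^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be the logarithmic derivative of $\pi^{-s/2}\Gamma(s/2)\zeta(s)$. Put $\kappa=1+1/L$, let $\cC$ be the polygonal path through $\frac12+iT_1$, $\kappa+iT_1$, $\kappa+iT_2$, $\frac12+iT_2$, and set
\[
 W(x)=\frac1{2\pi i}\int_{\cC}F(s)x^{s-1/2}\,ds.
\]
The path $\cC$, followed by its reversed image under $s\mapsto1-\bar s$, is a rectangle enclosing exactly the zeros with $\gamma\in I$. The functional equation gives $F(1-\bar s)=-\overline{F(s)}$, so by the residue theorem
\begin{equation}\label{eq:fold}
 \sum_{\gamma\in I}x^{\rho-1/2}=W(x)+\overline{W(1/x)}.
\end{equation}
Write $F=G+R$, where
\[
 G(s)=\frac12\frac{\Gamma'}{\Gamma}\Bigl(\frac s2\Bigr)-\frac{\log\pi}2-P(s),
 \qquad R(s)=\frac{\zeta'}{\zeta}(s)+P(s).
\]
Since $G$ is holomorphic in the upper half-plane, its integral may be taken along the critical line instead of $\cC$. Its contribution to \eqref{eq:fold} is thus the main term of \eqref{eq:density}, with $\nu(t)=2\re G(\frac12+it)$. Stirling's formula gives \eqref{eq:nu}.

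As the range of $x$ is invariant under $x\mapsto1/x$, it remains to show that $\int_{\cC}R(s)x^{s-1/2}\,ds\ll\sqrt X\,L^2$. Put
\[
 M=\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\Bigl(\frac{2X}n\Bigr)^{\kappa-1/2}
  =-(2X)^{\kappa-1/2}\,\frac{\zeta'}{\zeta}(\kappa)\ll\sqrt X\,L.
\]
On $\cC$ we have $|x^{s-1/2}|\le X^{\sigma-1/2}\ll\sqrt X$, and termwise comparison gives $|P(s)x^{s-1/2}|\le M$. By \eqref{eq:heights}, the horizontal sides therefore contribute $O(\sqrt X\,L^2)$. On the vertical side, $R(s)=-\sum_{n>2X}\Lambda(n)n^{-s}$ converges absolutely. In each term $n/x>2$, so $\bigl|\int_I(x/n)^{it}\,dt\bigr|\le2/\log2$. Hence this side contributes $O(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Apply Lemma~\ref{lem:density} with $X=T^a\le H/L^5$. Write
\[
 L-2\re P(\tfrac12+it)=\sum_k p_ke^{i\omega_kt},
\]
where the frequency $0$ has coefficient $L$, and the frequencies $\pm\log n$ have coefficient $-\Lambda(n)/\sqrt n$ for $2\le n\le2X$. By Mertens' estimate and partial summation,
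\[
 \sum_kp_k^2\le L^2+2\sum_{n\le2X}\frac{\Lambda(n)\log n}{n}=(1+a^2)L^2+O(L).
\]
There are at most $4X$ frequencies, and they are at least $1/(2X)$ apart. Expanding the square and using $2|p_kp_l|\le p_k^2+p_l^2$, we get
\[
 \int_I\Bigl|\sum_kp_ke^{i\omega_kt}\Bigr|^2dt
 \le\sum_kp_k^2\Bigl(|I|+\sum_{l\ne k}\frac2{|\omega_k-\omega_l|}\Bigr)
 \le\bigl(H+O(XL)\bigr)\sum_kp_k^2.
\]
By \eqref{eq:nu}, it follows that $\|\nu\|_{L^2(I)}\le L\sqrt{(1+a^2)H}+O(\sqrt H)$. Now take $x=T^\alpha$ in \eqref{eq:density}, for $|\alpha|\le a$. The triangle inequality and Plancherel's theorem give
\[
 \|Z\|_{L^2(-a,a)}\le\frac{\|\nu\|_{L^2(I)}}{\sqrt{2\pi L}}+O(\sqrt X\,L^2)
 \le\sqrt{(1+a^2)\frac{HL}{2\pi}}+O\biggl(\sqrt{\frac HL}\biggr).
\]
Squaring and using \eqref{eq:N} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We use the function of Montgomery and Taylor \cite{MT}, adapted to $J=[-\lambda/2,\lambda/2]$ as in \cite{Wang}:
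\[
 f(u)=\frac{\cos(\sqrt2u)}{\sqrt2\sin(\lambda/\sqrt2)}\quad(u\in J),
 \qquad f(u)=0\quad(u\notin J).
\]
It is even and nonnegative, and $\int_\R f=1$. The evaluation of the constant at the end of the next proof follows \cite[Section~4]{Wang}.

\begin{proposition}\label{prop:S}
For this $f$, we have $S(f)\le\bigl(C_\theta+O(L^{-1}\log L)\bigr)N$.
\end{proposition}

\begin{proof}
Let $Q=f*f$, so that $S(f)=\int_\R|Z(\alpha)|^2Q(\alpha)\,d\alpha$. The function $Q$ is even and vanishes for $|\alpha|\ge\lambda$. For $0\le\alpha\le\lambda$,
\[
 Q(\alpha)=\int_\R f\Bigl(u+\frac\alpha2\Bigr)f\Bigl(u-\frac\alpha2\Bigr)du
 =\int_0^{(\lambda-\alpha)/2}
   \frac{\cos(\sqrt2\alpha)+\cos(2\sqrt2u)}{2\sin^2(\lambda/\sqrt2)}\,du.
\]
Both cosines have their arguments in $[0,\pi/2)$. Thus the integrand is positive and decreases with $\alpha$, while the range of integration shrinks. Hence $-Q'\ge0$ on $(0,\lambda)$, and Fubini's theorem and Theorem~\ref{thm:mean} give
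\[
 S(f)=\int_0^\lambda\bigl(-Q'(a)\bigr)\int_{-a}^a|Z(\alpha)|^2\,d\alpha\,da
 \le\bigl(1+O(1/L)\bigr)N\int_0^\lambda\bigl(-Q'(a)\bigr)(1+a^2)\,da.
\]
After integration by parts, the last integral becomes
\[
 Q(0)+\int_\R|\alpha|Q(\alpha)\,d\alpha=\int_Jf(u)\Phi(u)\,du,
 \qquad \Phi(u):=f(u)+\int_J|u-v|f(v)\,dv.
\]
The function $\Phi$ is even and satisfies $\Phi''=f''+2f=0$ inside $J$. It is therefore constant on $J$, with value $\Phi(\lambda/2)=f(\lambda/2)+\lambda/2=C_\lambda$. So the integral equals $C_\lambda=C_\theta+O(L^{-1}\log L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:count} and~\ref{prop:S},
\[
 \frac{\Ns}{N}\ge2-\frac{S(f)}N\ge c(\theta)+O\!\left(\frac{\log L}{L}\right).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:distinct}}\label{sec:distinct}

Replacing the weights $2,1$ in Proposition~\ref{prop:count} by $q+1,q$ gives Wang's inequality \cite[Proposition~5.1]{Wang}.

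\begin{proposition}\label{prop:distinct}
For each integer $q\ge1$, we have $S(f)\ge(2q+1)N-q(q+1)\Nd$.
\end{proposition}

\begin{proof}
Now call a zero light if it is critical and has multiplicity at most $q$, and heavy otherwise. Choose $e_1,\dots,e_d$ as in the proof of Proposition~\ref{prop:count}, and form $B$ with $b_j=q+1$ for $j\le r$ and $b_j=q$ for $j>r$. The inner sum in \eqref{eq:AB} is then at least $q\|g_\rho\|^2=q$ for a light zero, and at least $(q+1)(\|g_\rho\|^2-\|h_\rho\|^2)=q+1$ for a heavy one.

Group the zeros into classes $\{\rho,1-\bar\rho\}$. For each class, let $m$ be its total multiplicity and $k\in\{1,2\}$ its number of distinct zeros. Let $b=q$ if the class is light and $b=q+1$ if it is heavy. A class supplies only one function $g_\rho$, so $r$ and $d-r$ are at most the numbers of heavy and light classes, respectively. With sums taken over classes, we therefore have $\langle A,B\rangle\ge\sum mb$ and $\|B\|^2\le\sum b^2$. Since $\|A-B\|^2\ge0$,
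\[
 S(f)\ge2\langle A,B\rangle-\|B\|^2\ge\sum(2mb-b^2).
\]
Finally,
\[
 2mb-b^2-(2q+1)m+q(q+1)k=
 \begin{cases}
  q-m&\text{if $k=1$ and $m\le q$},\\
  m-q-1&\text{if $k=1$ and $m>q$},\\
  m+q^2-1&\text{if $k=2$},
 \end{cases}
\]
which is nonnegative in each case. The result follows from $\sum m=N$ and $\sum k=\Nd$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distinct}]
Since $C_\theta\ge C_1>1$, we may take $q=\lfloor C_\theta\rfloor$ in Proposition~\ref{prop:distinct}. With Proposition~\ref{prop:S}, this gives
\[
 \frac{\Nd}{N}\ge\frac{2q+1-C_\theta}{q(q+1)}+O\!\left(\frac{\log L}{L}\right).
\]
The main term is positive because $C_\theta<q+1$.
\end{proof}

\end{document}
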